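\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\codim}{codim}

\title{Product Sets of Affine Subspaces in Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, up to a constant depending on $q$, no two cosets of finite additive subgroups of $\FF_q[T]$ have fewer products than the multiplication table of the same size. We also prove the analogue in $\FF_q[T]$ of the Elekes--Ruzsa conjecture on sets of bounded doubling. Both results rest on an inverse theorem: an additive subgroup of large multiplicative energy is close to a dilate of the space of polynomials of bounded degree in some rational function.
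\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main Results}
Bary-Soroker and Goldgraber \cite{BG} bound the product set of two arithmetic progressions in $\FF_q[T]$ from below. Let $\Omega_1,\Omega_2$ be the monic polynomials of degrees $b\le n-b$ in reduced classes modulo $M_1,M_2$. If $\deg M_i\le(1/2-\epsilon)b$ and the moduli do not have too many small prime factors, they obtain
\begin{equation}\label{eq:BG}
|\Omega_1\cdot\Omega_2|\gg\frac{|\Omega_1||\Omega_2|}{b^{\delta}(\log b)^{3/2}},\qquad \delta=1-\frac{1+\log\log2}{\log2}=0.086\ldots
\end{equation}

In $\ZZ$, arithmetic progressions are the sets with the smallest sumset. In $\FF_q[T]$ that role belongs to a much larger family, the cosets of finite additive subgroups. Such a coset need not be defined by congruences, and the degrees of its elements are unrelated to its size. We show that \eqref{eq:BG} nevertheless holds for all of them.

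Let $p$ be the characteristic of $\FF_q$ and $\KK=\FF_q(T)$. A \emph{subspace} is a finite additive subgroup of $\KK$, and dimensions are taken over $\FF_p$. Implied constants, and the meaning of the word ``large'', depend only on $q$.

\begin{theorem}\label{thm:main}
Let $\Omega_1,\Omega_2\subset\FF_q[T]$ be cosets of subspaces, with $2\le|\Omega_1|\le|\Omega_2|$, and let $b=\log_p|\Omega_1|$. Then
\[
|\Omega_1\cdot\Omega_2|\gg\frac{|\Omega_1||\Omega_2|}{b^{\delta}(1+\log b)^{3/2}}.
\]
\end{theorem}

This is sharp: by Meisner \cite[Theorem 1.2]{Meisner}, the two sides have the same order when each $\Omega_i$ consists of all monic polynomials of some degree. Our second result allows any set with a small sumset.

\begin{theorem}\label{thm:ER}
Fix $K\ge1$. If $A\subset\FF_q[T]$ is finite and $|A+A|\le K|A|$, then
\[
|A\cdot A|\ge\frac{|A|^2}{(\log|A|)^{2\log2-1+o(1)}},\qquad |A|\to\infty.
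\]
The exponent $2\log 2-1$ is best possible.
\end{theorem}

Both theorems come from a description of the subspaces with many multiplicative coincidences. Let $E(A_1,A_2)$ be the number of solutions of
\begin{equation}\label{eq:quad}
a_1a_2=a_1'a_2'\ne0,\qquad a_i,a_i'\in A_i.
\end{equation}
For a subfield $k\subset\FF_q$ and a nonconstant $t\in\KK$, let $\cP_m$ be the set of polynomials in $k[t]$ of degree at most $m$ in $t$. We call the dilates $z\cP_m$, $z\in\KK^*$, the \emph{standard spaces} of $k(t)$; they do not depend on the choice of the generator $t$. Put $\dist(V,S)=\dim (V+S)-\dim(V\cap S)$.

\begin{theorem}\label{thm:inverse}
Let $V_1,V_2$ be subspaces with $b=\dim V_1\le\dim V_2$ large. Then $E(V_1,V_2)\ll b|V_1||V_2|$. If
\[
E(V_1,V_2)\ge(\log b)^{101}|V_1||V_2|,
\]
then there are standard spaces $S_1,S_2$ of one field $k(t)$ with $\dist(V_i,S_i)\le(\log b)^{37}$.
\end{theorem}

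\begin{remark}
We have not optimized the exponents $101$ and $37$. Unlike the constant in \cite{BG}, the constant in Theorem~\ref{thm:main} depends on $q$. The example $\Omega_1=\Omega_2=\FF_q$ shows that it must.
\end{remark}

\subsection{Motivation and Applications}
\subsubsection{The multiplication table problem}
Erd\H{o}s asked how many distinct entries the $N\times N$ multiplication table has. Ford \cite{Ford} found the order of magnitude, $N^2(\log N)^{-\delta}(\log\log N)^{-3/2}$, and Meisner \cite{Meisner} treated $\FF_q[T]$. Green and Sawhney \cite{GS} recently obtained an asymptotic formula in the permutation model. Xu and Zhou \cite{XZ} proved that no arithmetic progression of $N$ integers has fewer products than the table, up to a power of $\log\log N$.

Theorem~\ref{thm:main} covers arithmetic progressions to any modulus, short intervals, and polynomials with any prescribed set of coefficients. Theorems~\ref{thm:main} and~\ref{thm:ER} also hold in $\FF_q[T_1,\ldots,T_r]$, uniformly in $r$: substitute $T_i=T^{D^i}$ with $D$ large in terms of the sets.

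\subsubsection{Few sums, many products}
Elekes and Ruzsa \cite{ER} showed that sets of integers with bounded doubling satisfy $|A\cdot A|\gg|A|^2/\log|A|$. They conjectured the bound of Theorem~\ref{thm:ER} in $\ZZ$, and Xu and Zhou \cite{XZ} proved it for dense subsets of a progression. Over a fixed finite field, the closest result we know is the inequality $|A+A|^3|A\cdot A|^2\gg_\epsilon|A|^{6-\epsilon}$ of Bloom and Jones \cite{BJ}. For bounded doubling it gives $|A\cdot A|\ge|A|^{3/2-o(1)}$. The sum-product estimates that follow from Lewko's incidence theorem \cite{Lewko} require $|A|$ to be at most a power of $p$.

In $\ZZ$, Freiman's theorem reduces the problem to progressions of bounded rank. In characteristic $p$ it only supplies a subspace, so the arithmetic structure must be extracted from the multiplicative energy. Theorem~\ref{thm:inverse} does this. Its first assertion is an analogue of Solymosi's energy bound \cite{Sol}. The known Freiman-type theorems for function fields assume that the linear span of $V\cdot V$ is small \cite{BCZ,CZ}, or that $A+TA$ is small \cite{Bloom}. Here we assume only that the energy exceeds the diagonal contribution by a power of $\log\log|V|$.

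\subsection*{Outline of The Paper}
Section~\ref{sec:heights} attaches to each subspace a height function on $\KK^*$. Section~\ref{sec:small} contains the main new argument: if the elements of some height are almost as numerous as possible, then the same holds for a very small height. Section~\ref{sec:standard} turns this into closeness to a standard space. Section~\ref{sec:codim} counts solutions of \eqref{eq:quad} in subspaces of small codimension. There, and in Section~\ref{sec:last}, where we deduce the theorems, we use Ford's idea \cite{Ford,Ford2} of a second moment under a barrier condition on the prime factors.

\section{On Heights and Degrees}\label{sec:heights}

For a subspace $V$ and $x\in\KK^*$ put
\[
V_x=\{a\in V:xa\in V\},\qquad H_V(x)=\dim V/V_x=\dim(V+xV)/V.
\]
We call $H_V(x)=H_V(1/x)$ the \emph{height} of $x$, and write $X_h(V)=\{x:H_V(x)\le h\}$. Removing one dimension from $V$ changes a height by at most one, so
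\begin{equation}\label{eq:lip}
|H_V(x)-H_S(x)|\le\dist(V,S).
\end{equation}
If $S$ is a standard space of $k(t)$ and $|k|=p^f$, then
\begin{equation}\label{eq:std}
H_S(x)=\begin{cases}\min(f\deg_tx,\dim S),&x\in k(t),\\ \dim S,&x\notin k(t).\end{cases}
\end{equation}
Here $\deg_t x$ is the degree of $x$ as a rational function of $t$. For nonconstant $x\in k(t)$ we have $f\deg_tx=[k(t):\FF_p(x)]$. Every infinite subfield of $\KK$ has the form $k(t)$: it has genus zero by L\"uroth's theorem, and a function field of genus zero over a finite field is rational.

The \emph{truncations} of $V$ are the subspaces $\{a\in V:v_\infty(a)\ge s\}$. They form a chain from $0$ to $V$ whose consecutive indices are at most $q$.

\begin{lemma}\label{lm:flag}
\begin{enumerate}
\item If $V'$ is a truncation of $V$, then $H_{V'}\le H_V$. In particular, if $\dim V'>h$, every element of $X_h(V)$ is a ratio of two elements of $V'$.
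\item For $r\ge1$, at most $q^2|V_1||V_2|p^{-2r}$ elements $x$ satisfy $\dim(V_1\cap xV_2)\ge r$. In particular $|X_h(V)|\le q^2p^{2h}$ for $h<\dim V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume $v_\infty(x)\ge0$, and then $V'_x=V'\cap V_x$.

(2) Take a nonzero $a\in V_1\cap xV_2$ with $v_\infty(a)$ maximal. The truncation of $V_1\cap xV_2$ at $v_\infty(a)$ has at most $q$ elements, so that of $V_1$ has index at least $p^r/q$. Thus $a$ lies in the largest truncation of $V_1$ with at most $q|V_1|p^{-r}$ elements. The same applies to $a/x$ in $V_2$, and these two elements determine $x$.
\end{proof}

Let $b=\dim V_1\le\dim V_2$, $H_i=H_{V_i}$, and $h(x)=\min(H_1(x),H_2(x))$. Sorting the solutions of \eqref{eq:quad} by $x=a_1'/a_1$ gives
\begin{equation}\label{eq:energy}
\frac{E(V_1,V_2)}{|V_1||V_2|}\le\sum_{x:\,h(x)<b}p^{-H_1(x)-H_2(x)}.
\end{equation}
By Lemma~\ref{lm:flag}, each value of $h(x)$ contributes $O(1)$ to this sum.

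\begin{lemma}\label{lm:field}
Suppose that $h^2<\dim V$ and that $L=\FF_p(X_h(V))$ is infinite. Then $[L:\FF_p(w)]\le h$ for every nonconstant $w\in X_h(V)$.
\end{lemma}

\begin{proof}
Otherwise there are $1=z_0,z_1,\ldots,z_h$, linearly independent over $\FF_p(w)$, each after the first being an earlier one times an element of $X_h(V)$. The conditions $z_ia\in V$ define a subspace of codimension at most $h^2$ in $V$, so they hold for some $a\ne0$. Hence $\dim(V+wV+\cdots+w^mV)\ge m(h+1)$ for all $m$. But this dimension is at most $\dim V+mh$.
\end{proof}

For $x\in\KK^*$, let $\deg x$ be the degree of its divisor of zeros, infinity included. Then $\deg(1/x)=\deg x$, and both $\deg(xx')$ and $\deg(x+x')$ are at most $\deg x+\deg x'$.

A \emph{flat} of $V$ is a nonzero proper subspace of the form $F=\{a\in V:v_P(a)\ge i\}$, where $P$ is a place of $\KK$. Its weight $m_F$ is the sum of $\deg P$ over all pairs $(P,i)$ that define it. Put $v_P(V)=\min_{a\in V}v_P(a)$ and $\deg V=-\sum_Pv_P(V)\deg P$. For nonzero $a,c\in V$, the product formula gives
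\begin{equation}\label{eq:product}
\sum_{F\ni a}m_F=\deg V,\qquad\sum_{F\ni a,\ F\not\ni c}m_F=\deg(a/c).
\end{equation}
Adjoining an element $a'$ to $V$ raises $\deg V$ by at most $\deg(a'/a)$, for any nonzero $a\in V$.

\section{Ratios of Small Height}\label{sec:small}

\begin{proposition}\label{prop:small}
Let $V$ have dimension $n$. Suppose that $\gamma\ge\log_pn$ is large, that $j\le n$ is an integer with $j/\gamma$ large, and that $|X_{n-j}(V)|\ge p^{2(n-j)-\gamma}$. Then
\[
|X_h(V)|\ge p^{2h-O(\gamma)}\quad\text{for some } j/3\le h\le2j^6.
\]
\end{proposition}

Let $X=X_{n-j}(V)$, and for each $x\in X$ fix a subspace $U_x\subset V_x$ of dimension $j$. If $V$ were standard and $U_x=V_x$, ratios of elements of $U_x$ would have height less than $j$. We shall show that something similar happens in general.

We first arrange that
\begin{equation}\label{eq:spread}
\text{no proper subspace of $V$ contains $U_x+xU_x$ for a third of the $x\in X$.}
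\end{equation}
If one does, replace $V$ by it and $X$ by the set of these $x$. Each dimension lost multiplies $|X|p^{-2(n-j)}$ by at least $4/3$, and this quantity never exceeds $q^2$. So we lose $O(\gamma)$ dimensions in all. By \eqref{eq:lip}, it suffices to find $j/3\le h\le j^6$ for the new $V$. Write $H=H_V$ and $\eta=10^{-3}$.

Choose $x\in X$ and then $a,c\in U_x\setminus\{0\}$, uniformly and independently, and put $w=a/c$. There are at least $p^{2n-\gamma}/2$ triples $(x,a,c)$. A triple is determined by $w$ and the elements $c,xc\in V_w$, so at most $p^{2(n-H(w))}$ triples share a given $w$. The pigeonhole principle gives:
\begin{equation}\label{eq:pigeon}
\parbox{0.82\textwidth}{On an event of probability at least $\eta p^{-\beta}$, the ratio $w$ takes at least $p^{2h-3\gamma-\beta}$ values of height exactly $h$, for some $h<n$.}
\end{equation}
By Lemma~\ref{lm:flag}, $\PP(H(w)\le j/3)\ll p^{-j/3}$. So the proposition follows from \eqref{eq:pigeon} unless
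\begin{equation}\label{eq:contra}
\PP(H(w)\ge j^6)\ge1-2\eta.
\end{equation}
We assume \eqref{eq:contra} and derive a contradiction. Let $e>0$ be a median of $\deg U_x$. Each of the sets $X^-=\{x:\deg U_x\le e\}$ and $X^+=\{x:\deg U_x\ge e\}$ is at least half of $X$.

\begin{lemma}\label{lm:degV}
We have $\deg V\le2ne$.
\end{lemma}

\begin{proof}
By \eqref{eq:pigeon} there are $j^6\le h<n$ and $W\subset X_h(V)$, with $|W|\ge p^{2h-3\gamma}$, whose elements have degree at most $e$. Let $V'$ be the smallest truncation of dimension greater than $h$. Since $W$ consists of ratios of elements of $V'$, some nonzero $a_0\in V'$ has at least $|W|/|V'|\ge p^{-4\gamma}|V'|$ multiples $wa_0\in V'$ with $w\in W$. Let $S$ be the smallest subspace that contains $a_0$ and contains every nonzero $a\in V$ with $\deg(a/s)\le2e$ for some nonzero $s\in S$. It is built by adjoining at most $n$ elements, so $\deg S\le2ne$.

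The codimension $r$ of $S\cap V'$ in $V'$ is at most $4\gamma$. We claim that this persists for all larger truncations $V'$. By induction we may assume $r\le5\gamma$. If $c\in V'\setminus S$, at most $p^{5\gamma}$ elements $w\in W$ satisfy $wc\in V'$; otherwise some $(w-w')c$ would be a nonzero element of $S$, forcing $c\in S$. If $V'_w\not\subset S$, then $V'_w\setminus S$ has at least $p^{-h}|V'|/2$ elements. So this happens for at most $2p^{h+5\gamma}\le|W|/2$ elements $w$. For the others, $V'_w$ and $wV'_w$ lie in $S$, whence $H_{S\cap V'}(w)\le h-r$. Lemma~\ref{lm:flag} gives $|W|/2\le q^2p^{2(h-r)}$, so $r\le4\gamma$ as claimed.

Thus $\codim S\le4\gamma<j$. For $x\in X^-$, the space $S$ meets $U_x$ and $xU_x$ nontrivially, and hence contains them. By \eqref{eq:spread}, $S=V$.
\end{proof}

Let $\cF$ be the set of flats of $V$ of codimension at most $3j$. For a subspace $\Phi\subset V$ put
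\[
\pi(F|\Phi)=\frac{|F\cap\Phi|}{|\Phi|},\qquad\mu(\Phi)=\sum_{F\in\cF}m_F\,\pi(F|\Phi).
\]
Note that $\pi(F|\Phi)$ can only increase when $\Phi$ shrinks.

\begin{lemma}\label{lm:mass}
If $\codim\Phi\le j^6/2$, then $\mu(\Phi)\ll je$.
\end{lemma}

\begin{proof}
Call nonzero $a,c\in V$ \emph{neighbors} if $\deg(a/c)\le e$, and call $c$ \emph{rich} if it has at least $p^{3j^6/4}$ neighbors. Count the triples with $x\in X^-$, $H(w)\ge j^6$ and $c$ not rich by choosing $c$, then $a$, then $xc\in V_w$. There are at most $p^{2n-j^6/4}$ of them, and likewise with $xc$ in place of $c$. So the probability that $x\in X^-$ and one of $c,xc$ is not rich is at most $3\eta$. On the other hand, for any flat $F$, \eqref{eq:spread} shows that with probability at least $1/12$ we have $x\in X^-$ and $\{c,xc\}\not\subset F$. Hence there is a probability measure on the rich elements that gives mass $\gg1$ to the complement of every flat.

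Let $c$ be rich. At least $p^{j^6/4}$ of its neighbors lie in one coset of $\Phi$. So some $3j+1$ differences of neighbors span a subspace $Y\subset\Phi$ of dimension $3j+1$, and $\deg(a/c)\ll je$ for all nonzero $a\in Y$. Each $F\in\cF$ meets $Y$ nontrivially, so it contains a proportion at least $\pi(F|\Phi)/2$ of $Y\setminus\{0\}$. Averaging \eqref{eq:product} over $a\in Y\setminus\{0\}$ gives
\[
\sum_{F\in\cF,\ F\not\ni c}m_F\,\pi(F|\Phi)\ll je.
\]
Now average over $c$.
\end{proof}

The next lemma says that the common zeros of $c$ and $xc$ are almost determined by a small amount of linear information.

\begin{lemma}\label{lm:gcd}
There is a subspace $\Phi\subset V$ of codimension $O(j^5)$ such that
\[
\EE\sum_{F\not\supset\Phi,\ F\ni c,\,xc}m_F\ll\frac ej.
\]
\end{lemma}

\begin{proof}
Start with $\Phi=V$. As long as some $\Phi'$ of codimension at most $3j^3$ in $\Phi$ has $\mu(\Phi')>\mu(\Phi)+e/j$, replace $\Phi$ by $\Phi'$. By Lemma~\ref{lm:mass} this stops after $O(j^2)$ steps.

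The map $(x,c)\mapsto(c,xc)$ is injective, so the law of $(c,xc)$ is at most $2p^{j+\gamma}$ times the uniform law on $V^2$. Averaging \eqref{eq:product} gives $\sum_Fm_F\pi(F|V)\le2\deg V$. By Lemma~\ref{lm:degV}, the flats outside $\cF$ therefore contribute $O(p^{j+\gamma}p^{-3j}ne)=O(e/j)$.

Let $\cF'=\{F\in\cF:F\not\supset\Phi\}$, and for $a,a'\in V$ put
\[
g(a,a')=\sum_{\substack{F\in\cF'\\ a,a'\in F}}m_F,\qquad
\bar g(a,a')=\sum_{\substack{F\in\cF'\\ a,a'\in F+\Phi}}m_F\,\pi(F|\Phi)^2.
\]
Then $\bar g$ is the mean of $g$ on each coset of $\Phi\times\Phi$. We compare the two functions in both directions.

First we bound the upper tail of $g$, by a moment argument of the kind used in \cite{JOR}. Let $(a,a')$ be uniform on such a coset, and condition on $a,a'$ lying in fewer than $j^2$ given flats from $\cF'$. The pair becomes uniform on a coset of $\Phi'\times\Phi'$, where $\Phi'$ has codimension at most $3j^3$ in $\Phi$. The conditional mean of $g$ is then at most $\bar g+2(\mu(\Phi')-\mu(\Phi))\le\bar g+2e/j$. Expanding the power, we see that the $j^2$-th moment of $g$ on the coset is at most $(\bar g+2e/j)^{j^2}$. So $g\le\frac32(\bar g+2e/j)$ outside a subset of $V^2$ of density $(2/3)^{j^2}$. Since $g(c,xc)\le2ne$ always, it follows that
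\begin{equation}\label{eq:tail}
\EE g(c,xc)\le\tfrac32\,\EE\bar g(c,xc)+O(e/j).
\end{equation}

For the other direction, fix $x$ and $F\in\cF'$, and let
\[
Y_F=\{c\in U_x:c,xc\in F\},\qquad Y_F'=\{c\in U_x:c,xc\in F+\Phi\}.
\]
Let $P$ be a place defining $F$. If $v_P(x)\ge0$, then $c\in F$ implies $xc\in F$ for $c\in U_x$; otherwise the converse implication holds. In both cases $Y_F'/Y_F$ embeds in $(F+\Phi)/F$, so $|Y_F'|\le|Y_F|/\pi(F|\Phi)$. As $\pi(F|\Phi)\le1/2$, we get
\[
\sum_{c\in U_x\setminus\{0\}}\bar g(c,xc)\le\sum_{F\in\cF'}m_F\,\pi(F|\Phi)|Y_F|\le\frac12\sum_{c\in U_x\setminus\{0\}}g(c,xc)+\mu(\Phi).
\]
Thus $\EE\bar g(c,xc)\le\frac12\EE g(c,xc)+O(jp^{-j}e)$. With \eqref{eq:tail}, this gives $\EE g(c,xc)\ll e/j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:small}]
For nonzero $a,a'\in V$ consider the divisors
\[
G(a,a')=\sum_P\min(v_P(a),v_P(a'))P,\quad G'(a,a')=\sum_P\min(v_P(a),v_P(a'),v_P(\Phi))P.
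\]
The divisor $G'$ depends only on $a,a'$ modulo $\Phi$. The difference $G-G'$ is effective, and at $(c,xc)$ its degree is the sum in Lemma~\ref{lm:gcd}. Also $\operatorname{div}w=G(a,xa)-G(c,xc)$.

Given $x$, \eqref{eq:product} applied to $U_x$ shows that $\deg w$ is at most $\deg U_x$ and has mean at least $\frac12\deg U_x$. So for $x\in X^+$ we have $\deg w\ge e/4$ with probability at least $1/3$. Hence, with probability at least $1/7$, we have $\deg w\ge e/4$ and $H(w)\ge j^6$, and $G-G'$ has degree at most $e/100$ at both $(a,xa)$ and $(c,xc)$. Fix the most likely classes of $a,xa,c,xc$ modulo $\Phi$ on this event, and apply \eqref{eq:pigeon}. We obtain $j^6\le h<n$ and $W\subset X_h(V)$ such that
\[
|W|\ge p^{2h-O(j^5)},\qquad\deg w\ge e/4,\qquad\deg(w/w')\le e/50\quad(w,w'\in W).
\]

Let $U$ be the smallest truncation of dimension greater than $h$. At least $|W|>2|U|^{3/2}$ pairs $(a,c)\in U^2$ have $a/c\in W$. So for one such pair, both $\{a'\in U:a'/c\in W\}$ and $\{c'\in U:a/c'\in W\}$ have more than $|U|^{1/2}$ elements. Two of the sums $a'+c'$ must coincide, which gives $z=a_1-a_2=c_2-c_1\ne0$ with $\deg(a_i/a),\deg(c_i/c)\le e/50$. Then
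\[
\deg(a/c)\le\deg(z/a)+\deg(z/c)\le4e/50<e/4,
\]
a contradiction.
\end{proof}

\section{Approximation by Standard Spaces}\label{sec:standard}

\begin{proposition}\label{prop:standard}
Let $V$ have dimension $n$, let $\gamma\ge\log h$ be large, and suppose that $\min(h,n-h)\ge\gamma^{100}$. If $|X_h(V)|\ge p^{2h-\gamma}$, then $\dist(V,S)\ll\gamma^{36}$ for some standard space $S$.
\end{proposition}

We begin with the case in which the elements of $X_h(V)$ are already known to be rational functions of the expected degree.

\begin{lemma}\label{lm:rational}
Let $\gamma\ge\log h$ be large, $h\ge\gamma^7$, and $n=\dim V>h$. Let $|k|=p^f$. Suppose that at least $p^{2h-\gamma}$ elements $x\in X_h(V)\cap k(t)$ satisfy $f\deg_tx\le h+\gamma$. Then $\dist(V,S)\ll\gamma^6$ for some standard space $S$ of $k(t)$.
\end{lemma}

\begin{proof}
In this proof, degrees and primes refer to $k[t]$. Put $d=\lfloor(h+\gamma)/f\rfloor$, so that $|\cP_d|\asymp p^{h+\gamma}$. For nonzero $a\in V$, let $D(a)$ be the least common denominator of those $x\in k(t)$ of degree at most $d$ for which $xa\in V$. We claim that $D(a)$ has at most $h^5$ distinct prime factors, outside a set $B\subset V$ with $|B|\le p^{n-2h}$.

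If $n\le h^3$, these $x$ are spanned by $n$ of them, so $\deg D(a)\le nd$ and we take $B=\emptyset$. If $n>h^3$, induction on $n$ applies to the largest proper truncation of $V$. After a dilation we then have $\dist(V,\cP_m)\le h$, with $m\ge hd$. Choose at most $h$ of the $x$ whose products with $a$ span all the others modulo $\cP_m$. Each prime factor of $D(a)$ divides the denominator of one of them, or else $a\in k(t)$ and it divides the numerator of $a$. In a coset of $\cP_m$, the proportion of elements whose numerator has $h$ distinct prime factors of degree at most $d$ is at most $(1+\log d)^h/h!\le p^{-3h}$. As $|V+\cP_m|\le p^{n+h}$, the claim follows.

Let $\nu(u)$ count the prime factors of $u$ with multiplicity. An Euler product shows that the mean of $(3/2)^{\nu(u)}$ on $\cP_d\setminus\{0\}$ is $O(d)$. So the proportion of $u$ with $\nu(u)>r$ is $O(d(2/3)^r)$.

For $g\in\KK^*$ put $U(g)=\{u\in\cP_d:ug\in V\}$, and call $g$ \emph{admissible} if $U(g)$ contains two coprime polynomials $u_1,u_2$. In that case every nonzero $u\in U(g)$ divides $D(ug)$, as one sees from the fractions $u_1/u$ and $u_2/u$. Therefore
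\begin{equation}\label{eq:divisor}
\parbox{0.82\textwidth}{a nonzero $a\in V\setminus B$ has at most $p^{O(r\gamma)}$ representations $a=ug$ with $g$ admissible, $u\in\cP_d$, and $\nu(u)\le r$.}
\end{equation}

Write the given elements $x$ as $u_2/u_1$ in lowest terms. At least half of them have $\nu(u_1)\ll\gamma$. For each of these and each nonzero $a\in V_x\setminus B$, put $g=a/u_1$. This gives $\gg p^{n+h-\gamma}$ triples $(u_1,u_2,g)$. By \eqref{eq:divisor} they involve at most $p^{n+O(\gamma^2)}$ pairs $(u_1,g)$, so half of the triples have $|U(g)|\ge p^{h-O(\gamma^2)}$. Hence at least $p^{n-h-O(\gamma)}$ admissible $g$ have $U(g)$ of codimension $O(\gamma^2)$ in $\cP_d$.

Let $0\ne v\in\cP_l$ with $l\le d/2$. For each such $g$, the $u\in\cP_{d-l}$ with $u,vu\in U(g)$ form a subspace of codimension $O(\gamma^2)$, and half of them have $\nu(u)\ll\gamma^2$. We obtain $p^{n-fl-O(\gamma^2)}$ pairs $(u,g)$ with $ug\in V_v$. At most $|B||\cP_d|$ of these have $ug\in B$, which is negligible. So \eqref{eq:divisor} gives
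\[
H_V(v)\le fl+O(\gamma^3).
\]

In particular, the $k$-space $V'=\bigcap_{\zeta\in k^*}\zeta V$ has codimension $O(\gamma^3)$ in $V$. Moreover, for some integer $1\le\Gamma\ll\gamma^3$ and $l=2\Gamma$, we have $H_{V'}(t)\le f\Gamma$ and $H_{V'}(t^l)\le f(l+\Gamma)$. Let $Y=\{a:a,ta,\ldots,t^{l-1}a\in V'\}$, which has $k$-codimension at most $l\Gamma$ in $V'$, and let $Y_i=Y+tY+\cdots+t^iY$. For $r=2\Gamma+1$ we have $Y_{rl}\subset\sum_{i\le r}t^{il}V'$, so
\[
\dim_kY_{rl}-\dim_kY\le l\Gamma+r(l+\Gamma)<2rl.
\]
Thus some $S=Y_i$ with $i<rl$ satisfies $\dim_k(S+tS)\le\dim_kS+1$. Put $s=\dim_kS$. The conditions $tz,\ldots,t^{s-1}z\in S$ define a subspace of $k$-codimension less than $s$ in $S$, so they hold for some $z\ne0$, and $S=z\cP_{s-1}$. Finally, $Y$ has codimension $O(\Gamma^2)$ in both $V$ and $S$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:standard}]
Let $V'$ be the smallest truncation of dimension at least $h+\gamma^8$, and let $j=\dim V'-h$. Since $X_h(V)\subset X_h(V')$, Proposition~\ref{prop:small} (with $2\gamma$ in place of $\gamma$) gives $\gamma^8\ll h'\ll\gamma^{48}$ such that $|X_{h'}(V')|\ge p^{2h'-O(\gamma)}$. By Lemma~\ref{lm:field}, the elements $w\in X_{h'}(V')$ generate a field $k(t)$ in which $f\deg_tw\le h'$. By Lemma~\ref{lm:rational}, $V'$ is within distance $O(\gamma^6)$ of a standard space of $k(t)$. As $j\ge\gamma^8$, \eqref{eq:lip} and \eqref{eq:std} now show that each $x\in X_h(V)$ lies in $k(t)$ and has $f\deg_tx\le h+O(\gamma^6)$. Apply Lemma~\ref{lm:rational} once more, to $V$ and $h$, with $O(\gamma^6)$ in place of $\gamma$.
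\end{proof}

A subspace close to a standard space may still contain elements with large denominators. These take part in few solutions.

\begin{lemma}\label{lm:junk}
Let $b=\dim V_1\le\dim V_2$ be large, and suppose that $\dist(V_i,\cP_{m_i})\le\Gamma_0=(\log b)^{37}$. Then there are subspaces $V_i'\subset V_i$, each of codimension at most $(\log b)^{75}$ in a standard space of $k(t)$, such that
\[
E(V_1\setminus V_1',V_2)+E(V_1,V_2\setminus V_2')\ll\Gamma_0|V_1||V_2|.
\]
\end{lemma}

\begin{proof}
For $a=u/M\in k(t)$ in lowest terms let $s_i(a)=\max(\deg_t M,\deg_t u-m_i)$, and let $s_i(a)=\infty$ for $a\notin k(t)$. This depends only on $a$ modulo $\cP_{m_i}$. With $Q=|k|$, the group $\{v\in\cP_d:va\in\cP_{m_i+d}\}$ has index $Q^{\min(d+1,s_i(a))}$ in $\cP_d$. Let $V_i'$ be the span of the $a\in V_i$ with $s_i(a)\le10\Gamma_0$. It is spanned by $V_i\cap\cP_{m_i}$ and at most $\Gamma_0$ such elements. Clearing their denominators proves the first assertion.

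In \eqref{eq:energy}, the $x$ with $h(x)$ within $O(\Gamma_0)$ of $0$ or $b$ contribute $O(\Gamma_0)$. By \eqref{eq:lip} and \eqref{eq:std}, any other $x$ has the form $u_2/u_1\in k(t)$, of degree $10\Gamma_0\le d\le b$, and contributes at most $p^{2\Gamma_0}Q^{-2d}$. If it occurs in one of our two energies, then $u_2a-u_1a'\in\cP_{m_i+d}$ for some $i$ and some classes $a,a'\in V_i$ modulo $\cP_{m_i}$ with $s_i(a)>10\Gamma_0$. For each $d$, this holds for $O(p^{2\Gamma_0}Q^{2d-10\Gamma_0})$ pairs $(u_1,u_2)$. The total contribution of these $x$ is $O(bp^{-6\Gamma_0})=O(1)$.
\end{proof}

\section{Subspaces of Small Codimension}\label{sec:codim}

Fix $k(t)$ with $Q=|k|=p^f$. Degrees now refer to $t$, and $|D|=Q^{\deg D}$. We also view $\cP_m$ as the space of binary forms of degree $m$, so that infinity counts as a prime.

Let $\Omega_i\subset\cP_{m_i}$ be cosets of subspaces, where $m_1\le m_2$, such that no prime divides all of $\Omega_i$. Let $V_i$ be the span of $\Omega_i$, let $\Gamma_i$ be its codimension in $\cP_{m_i}$, and put $\Gamma=\max(\Gamma_1,\Gamma_2,1)$. Fix an integer $y\ge C\Gamma^2$, where $C$ is a large constant, put $y_0=y^{12}$, and assume that $m_1/y_0$ is large.

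Every solution of \eqref{eq:quad} in $V_1,V_2$ has the form
\begin{equation}\label{eq:param}
a_1=u_1g_1,\qquad a_1'=u_2g_1,\qquad a_2=u_2g_2,\qquad a_2'=u_1g_2,
\end{equation}
with $u_1,u_2$ coprime forms of some degree $d\le m_1$, and $g_i\in\cP_{m_i-d}$. Given $A_i\subset V_i$, let $\rho_i(u)$ be the proportion of $g\in\cP_{m_i-d}$ with $u_1g,u_2g\in A_i$.

\begin{lemma}\label{lm:gain}
There are sets $A_i\subset\Omega_i$ with $|A_i|\gg|V_i|$, each a union of cosets of a subspace of codimension at most $y/4$ in $\cP_{m_i}$, with the following property. For $y\le d\le m_1-y$ there is a function $\Theta$ on $\cP_d\times\cP_d$ such that:
\begin{enumerate}
\item $\rho_1\rho_2\le\Theta$ on coprime pairs;
\item $\Theta$ is a nonnegative combination of indicators of cosets of codimension at most $y$;
\item the mean of $\Theta$ is $O(\kappa p^{-\Gamma_1-\Gamma_2})$, where $\kappa=p^{-\Gamma/20}$.
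\end{enumerate}
The sets $A_i=V_i$ have the same property with $\kappa=1$.
\end{lemma}

\begin{proof}
For a $k$-linear functional $\alpha$ on $\cP_m$ and a form $u$, let $u\alpha$ be the functional $g\mapsto\alpha(ug)$. We use Sylvester's theorem (see \cite[\S1.3]{IK}): if $\alpha\ne0$ and $s$ is the least degree of a nonzero form annihilating $\alpha$, then $u\mapsto u\alpha$ has rank $\min(d+1,s,m-d+1)$ on $\cP_d$.

Let $\Lambda_i$ be the group of the $p^{\Gamma_i}$ functionals on $\cP_{m_i}$ whose trace to $\FF_p$ vanishes on $V_i$. Start with $M=1$. Whenever some $\alpha\in\Lambda_1\cup\Lambda_2$ has $M\alpha\ne0$ annihilated by a nonzero form of degree at most $5\Gamma$, multiply $M$ by that form. This happens at most $2\Gamma$ times, so finally $\deg M\le10\Gamma^2$.

Call $u$ \emph{exceptional} if $u_1M\alpha+u_2M\beta=0$ for some $i$ and some $\alpha,\beta\in\Lambda_i$ with $(M\alpha,M\beta)\ne(0,0)$. By Sylvester's theorem, the exceptional pairs are covered by $2p^{2\Gamma}$ subspaces of codimension $5\Gamma$. Let $\Theta_0$ be the sum of their indicators; its mean is at most $2p^{-3\Gamma}$. Let $V_i^*=V_i+M\cP_{m_i-\deg M}$, and let $\Gamma_i^*$ be its codimension. If $u$ is not exceptional then, by duality, $g\mapsto(u_1Mg,u_2Mg)$ maps $\cP_{m_i-d-\deg M}$ onto $(V_i^*/V_i)^2$.

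Dehomogenizing at each prime factor of $M$ identifies the forms of any degree at least $\deg M$, taken modulo $M$, with one finite ring $R$, compatibly with products. The image $\bar V_i$ of $V_i$ in $R$ has codimension $\Gamma_i^*$. Take a chain of ideals $R=I_0\supset\cdots\supset I_r=0$ with simple quotients $I_{l-1}/I_l\cong R/P_l$. For a subgroup $Y\subset R$, let $c_l(Y)$ be the codimension of the image of $Y\cap I_{l-1}$ in $I_{l-1}/I_l$. Then $\sum_lc_l(Y)=\codim Y$, and
\begin{equation}\label{eq:graded}
c_l(Y)\ge c_l(\bar V_i)\quad\text{whenever } uY\subset\bar V_i\text{ for some $u$ with }P_l\nmid u.
\end{equation}

Define
\[
Z_i(g)=\sum_{l:\,P_l\mid g}c_l(\bar V_i),\qquad A_i=\{a\in\Omega_i:Z_i(a)\le0.54\,\Gamma_i^*\}.
\]
Each prime divides at most half of $\Omega_i$, so $|A_i|\gg|V_i|$ by Markov's inequality. Membership of $a\in\Omega_i$ in $A_i$ depends only on $a$ modulo $M$, which gives the assertion about cosets. Let $\sigma_i(u)$ be the proportion of $g\in R$ with $Z_i(g)\le0.54\,\Gamma_i^*$ and $u_1g,u_2g\in\bar V_i$. For non-exceptional $u$, the surjectivity above gives $\rho_i(u)\le p^{-2(\Gamma_i-\Gamma_i^*)}\sigma_i(u)$. Hence
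\[
\Theta(u)=\Theta_0(u)+1_{u_1R+u_2R=R}\prod_{i=1}^2p^{-2(\Gamma_i-\Gamma_i^*)}\sigma_i(u)
\]
satisfies (1) and (2). When $u_1R+u_2R=R$, \eqref{eq:graded} gives $\sigma_i(u)\le p^{-\Gamma_i^*}$, so the $i$-th factor is at most $p^{-\Gamma_i}$. This does not use the condition on $Z_i$, and omitting that condition proves the last assertion of the lemma.

It remains to gain the factor $\kappa$. Let $Z_i(g)\le0.54\,\Gamma_i^*$, and let $\tau$ be the proportion of $v\in R$ with $vg\in\bar V_i$. Then $\tau\le p^{-0.46\Gamma_i^*}$ by \eqref{eq:graded}, and also $\tau\le|\bar V_i|/|gR|=p^{-\Gamma_i^*}|R/gR|$. Raising these bounds to the powers $7/4$ and $1/4$, we get $\tau^2\le p^{-1.055\Gamma_i^*}|R/gR|^{1/4}$. The mean of $|R/gR|^{1/4}$ over $g\in R$ is at most
\[
\sum_{D\mid M}|D|^{-3/4}\le\exp\bigl(O((\deg M)^{1/4})\bigr)\le\exp\bigl(O(\Gamma^{1/2})\bigr).
\]
So the mean of the $i$-th factor is at most $p^{-1.055\Gamma_i+O(\sqrt\Gamma)}$. Use this for the larger $\Gamma_i$, and the pointwise bound for the other.
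\end{proof}

Fix a set $\cE$ of at most $p^y$ primes. Let $\cI_j$ be the set of primes outside $\cE$ with degree in $(y_02^{j-1},y_02^j]$. For $g\ne0$, let $N_j(g)$ be the number of prime factors of $g$ in $\cI_j$, with multiplicity, and let $N(g)=(N_j(g))_j$. Then $N(gg')=N(g)+N(g')$. Put $\lambda=2\log2$.

\begin{lemma}\label{lm:sieve}
Let $G\subset\cP_m\times\cP_{m'}$ be a subspace of codimension at most $y$, where $m\le m'$.
\begin{enumerate}
\item There is a set $\cE(G)$ of at most $p^y$ primes such that $G$ maps onto $(k[t]/D)^2$ whenever $\deg D\le m/2$ and $D$ has no prime factor in $\cE(G)$.
\item There is a constant $C_0$ with the following property. Let $C_0y_02^l\le m$, let $(g,g')$ be uniform on a coset of $G$, and let $\phi\ge0$ be a decreasing function on $\ZZ_{\ge0}^l$. If $\xi$ has $l$ independent Poisson coordinates of mean $\lambda$, then
\[
\EE\,1_{gg'\ne0}\,\phi(N(gg'))\ll\EE\,\phi(\xi).
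\]
If $\cE(G)\subset\cE$, the two sides have the same order of magnitude.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If the map is not onto, a nontrivial character that is trivial on $G$ is also trivial on all pairs of multiples of $D$. For a given character, the $D$ of degree at most $m/2$ with this property are closed under taking gcds, so they share a prime. Put one such prime in $\cE(G)$ for each character.

(2) We use the Brun--Hooley sieve \cite{FH}. Let $\omega_j$ be the number of distinct primes of $\cI_j\setminus\cE(G)$ dividing $gg'$, and put $c_j=\min(j,l-j)^2$. Let $\PP^*,\EE^*$ refer to the model in which $(g,g')$ is uniform modulo the squares of all these primes. There $\omega_j$ is a sum of independent indicators, each of mean $O(Q^{-y_02^{j-1}})$. By the prime polynomial theorem its mean is $\lambda+O(2^{-j}/y_0)$. Poisson approximation gives, for $s\le c_j$,
\[
\PP^*(\omega_j=s)=\bigl(1+O(j^22^{-j}/y_0)\bigr)\PP(\xi_j=s).
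\]
Also $\PP^*(\omega_j=s+1)\le\frac{2}{s+1}\PP^*(\omega_j=s)$ for all $s$, so that
\[
\PP^*(\omega_j\ge c_j)\le\bigl(1+O(1/(c_j+1))\bigr)\PP^*(\omega_j=c_j).
\]
The products over $j$ of these error factors are bounded above and below.

Fix $s$ with $0\le s_j\le c_j$, and let $r_j=C_1(l-j+1)^3$ for a large integer $C_1$. By Bonferroni's inequalities, each of $1_{\omega_j=s_j}$ and $1_{\omega_j\ge s_j}$ lies between polynomials $\psi_j^\pm$ in $\omega_j$, of degree at most $r_j$, with $\psi_j^+-\psi_j^-\le2^{r_j}\binom{\omega_j}{r_j}$. Subtract from $\psi_j^-$ the number of $P\in\cI_j\setminus\cE(G)$ with $P^2\mid gg'$. Then
\[
\EE^*(\psi_j^+-\psi_j^-)\le4^{r_j}/r_j!+O(Q^{-y_02^{j-1}})\le\tfrac1{10}(2^{j-l}+2^{-j})\,\PP^*(\omega_j=s_j).
\]
Any product $\prod_j\psi_j^\pm$ is a combination of functions, each periodic modulo some $D$ of degree at most $\sum_j(r_j+2)y_02^j\le m/2$, provided that $C_0$ is large. By (1), its mean equals its mean in the model.

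The majorant $\prod_j\psi_j^+$ shows that $\PP(\min(\omega_j,c_j)=s_j\ \forall j)\ll\PP(\xi=s)$. Since $N_j\ge\min(\omega_j,c_j)$ and $\phi$ is decreasing, the upper bound follows. If $\cE(G)\subset\cE$, the minorant
\[
\prod_j\psi_j^+-\sum_j(\psi_j^+-\psi_j^-)\prod_{i\ne j}\psi_i^+
\]
shows that $\PP(N(gg')=s)\gg\PP(\xi=s)$. By Harris's inequality for decreasing functions of independent variables, $\EE\,\phi(\xi)1_{\xi\le c}\ge\PP(\xi\le c)\,\EE\,\phi(\xi)\gg\EE\,\phi(\xi)$. This gives the lower bound.
\end{proof}

Let $J$ be the largest integer with $C_0y_02^J\le m_1/2$, and regard $N$ as taking values in $\ZZ_{\ge0}^J$. Let $\PP_l$ be the law of $J$ independent Poisson variables, the first $l$ of mean $2\lambda$ and the others of mean $\lambda$.

\begin{proposition}\label{prop:count}
Let $A_1,A_2,\kappa$ be either of the two choices in Lemma~\ref{lm:gain}, and let $\cG\subset\ZZ_{\ge0}^J$ be downward closed. The number of solutions of \eqref{eq:quad} with $N(a_1a_2)\in\cG$ is
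\[
\ll|V_1||V_2|\Bigl(y\,\PP_0(\cG)+\kappa y_0\sum_{l=0}^J2^l\,\PP_l(\cG)\Bigr).
\]
\end{proposition}

\begin{proof}
In the notation of \eqref{eq:param}, $N(a_1a_2)=N(u_1u_2)+N(g_1g_2)$.

Suppose first that $y\le d\le m_1-y$. Let $l$ be the largest nonnegative integer with $C_0y_02^l\le\min(d,m_1-d)$, or $0$ if there is none. For fixed $u$, the permitted $(g_1,g_2)$ form a union of cosets of codimension at most $y$. Apply Lemma~\ref{lm:sieve} to these cosets, bound $\rho_1\rho_2$ by $\Theta$, and apply the lemma again to the cosets that make up $\Theta$. In one of the two applications we can use all $J$ coordinates of $N$, and in the other the first $l$. The count for this $d$ is therefore
\[
\ll|\cP_d|^2|\cP_{m_1-d}||\cP_{m_2-d}|\,\kappa p^{-\Gamma_1-\Gamma_2}\,\PP_l(\cG)\ll\kappa|V_1||V_2|\,\PP_l(\cG).
\]
Each $l$ arises from $O(y_02^l)$ values of $d$.

For the other $d$ we enlarge $A_i$ to $V_i$. Let $d<y$, and fix $x=u_2/u_1$. The permitted $(g_1,g_2)$ form a subspace of codimension at most $4\Gamma$ and size $|(V_1)_x||(V_2)_x|$. By Lemma~\ref{lm:sieve}, a proportion $O(\PP_0(\cG))$ of them count. Here $H_{V_i}(x)\ll y$, so by Lemma~\ref{lm:flag} these sizes sum to $O(y|V_1||V_2|)$.

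Finally let $d>m_1-y$. Move $\gcd(g_1,g_2)$ into $u_1$ and $u_2$, which increases $d$, and fix $w=g_1/g_2$. Then $u_1$ and $u_2$ range over a subspace of codimension at most $2\Gamma$ in $\cP_d$, isomorphic to $V_1\cap wV_2$. Again a proportion $O(\PP_0(\cG))$ of the pairs count. The dimension of $V_1\cap wV_2$ takes $O(y)$ values, so Lemma~\ref{lm:flag} gives $\sum_w|V_1\cap wV_2|^2\ll y|V_1||V_2|$.
\end{proof}

The last ingredient is a form of the barrier estimate behind Ford's exponent $3/2$.

\begin{lemma}\label{lm:ballot}
If $\cG=\{s:s_1+\cdots+s_l\le l\text{ for all }l\le J\}$, then
\[
\sum_{l=0}^J2^l\,\PP_l(\cG)\ll2^{-\delta J}J^{-3/2}\ll\PP_0(\cG).
\]
\end{lemma}

\begin{proof}
Let $S_l=\sum_{j\le l}(\xi_j-1)$, where the $\xi_j$ are independent and Poisson of mean $1$. Since $\lambda e^{1-\lambda}=2^{-\delta}$ and $e^{-\lambda}=1/4$, a change of measure gives
\begin{equation}\label{eq:tilt}
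2^l\,\PP_l(\cG)=2^{-\delta J}\,\EE\bigl[2^{S_l}\lambda^{S_J};\ S_1,\ldots,S_J\le0\bigr].
\end{equation}
By the formula for the number of parking functions \cite{KW}, for $0\le r\le L$,
\[
\beta(L,r):=\PP(S_1,\ldots,S_L\le0,\ S_L=-r)=e^{-L}\,\frac{(r+1)(L+1)^{L-r-1}}{(L-r)!}.
\]
By Stirling's formula,
\[
\beta(L,r)\ll\frac{r+1}{(L+1)^{3/2}},\qquad\beta(L,0)\gg\frac1{(L+1)^{3/2}},\qquad\beta(2r,r)\gg(2/3)^r.
\]
The second estimate proves the lower bound in the lemma. A walk started at $-r$ stays nonpositive for $L$ steps and ends at $-r'$ with probability at most $\beta(L+2r,r')/\beta(2r,r)$. So the expectation in \eqref{eq:tilt} is
\[
\ll\sum_{r,r'\ge0}\frac{2^{-r}\lambda^{-r'}(3/2)^r(r+1)(r'+1)}{(l+1)^{3/2}(J-l+1)^{3/2}}\ll\frac1{(l+1)^{3/2}(J-l+1)^{3/2}}.
\]
Summing over $l$ completes the proof.
\end{proof}

\section{Proofs of The Main Results}\label{sec:last}

\begin{proof}[Proof of Theorem \ref{thm:inverse}]
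The first assertion follows from \eqref{eq:energy}. For the second, let $\gamma=10\log b$. The $x$ with $h(x)$ within $2\gamma^{100}$ of $0$ or $b$ contribute $O((\log b)^{100})$ to \eqref{eq:energy}. Those with $|H_1(x)-H_2(x)|\ge\log_pb$ contribute $O(1)$. So some remaining value $h_0$ of $h(x)$ contributes at least $1/b$. With $h=h_0+\lfloor\log_pb\rfloor$, the set $X=X_h(V_1)\cap X_h(V_2)$ then has at least $p^{2h}/b^3\ge p^{2h-\gamma}$ elements. By Proposition~\ref{prop:standard}, each $V_i$ is within distance $O(\gamma^{36})$ of a standard space of some field $L_i$.

By \eqref{eq:lip} and \eqref{eq:std}, we have $X\subset L_i$, and $[L_i:\FF_p(x)]\le h+O(\gamma^{36})$ for nonconstant $x\in X$. Let $L=\FF_p(X)$. If $L\ne L_i$, then $[L:\FF_p(x)]\le h/2+O(\gamma^{36})$ for these $x$. Since $L$ is a rational function field, this forces $|X|\le p^{h+O(\gamma^{36})}$, which is false. Hence $L_1=L=L_2$.
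\end{proof}

We now use the Cauchy--Schwarz inequality in the following form. If a set of $I$ pairs $(a_1,a_2)$ contains $I'$ ordered couples of pairs with equal products, then it has at least $I^2/I'$ distinct products.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $|\Omega_1\cdot\Omega_2|\ge|\Omega_2|$, we may assume that $b$ is large. Let $V_i$ be the span of $\Omega_i$, so that $|V_i|\le p|\Omega_i|$. We may replace $b$ by $\min_i\dim V_i$. If $E(V_1,V_2)<(\log b)^{101}|V_1||V_2|$, Cauchy--Schwarz gives more than we need. Otherwise apply Theorem~\ref{thm:inverse} and, after dilating, Lemma~\ref{lm:junk}. If $V_i'\ne V_i$ for some $i$, then half of $\Omega_i$ lies outside $V_i'$, and Cauchy--Schwarz again suffices.

So we may assume that each $V_i$ has codimension at most $(\log b)^{75}$ in a standard space of $k(t)$. Dilate, remove common factors, and relabel if necessary. We are then in the setting of Section~\ref{sec:codim}, with $m_1\asymp b$ and $\Gamma\le(\log b)^{75}$. Take $y=\lceil C\Gamma^2\rceil$, so that $2^J\asymp b/y_0$ and $J\asymp\log b$.

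Let $A_i\subset\Omega_i$ be given by Lemma~\ref{lm:gain}. Then $A_1\times A_2$ is a union of cosets of a subspace $G$ of codimension at most $y$. Take $\cE=\cE(G)$, and let $\cG$ be as in Lemma~\ref{lm:ballot}. By Lemma~\ref{lm:sieve}, there are $\gg|V_1||V_2|\PP_0(\cG)$ pairs in $A_1\times A_2$ with $N(a_1a_2)\in\cG$. Since $y_0p^{-\Gamma/20}\ll1$, Proposition~\ref{prop:count} and Lemma~\ref{lm:ballot} show that they give $O(y|V_1||V_2|\PP_0(\cG))$ solutions of \eqref{eq:quad}. Therefore
\[
|\Omega_1\cdot\Omega_2|\gg\frac{|V_1||V_2|\,\PP_0(\cG)}{y}\gg y^{12\delta-1}\,\frac{|V_1||V_2|}{b^\delta(\log b)^{3/2}}.
\]
As $12\delta>1$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ER}]
By Ruzsa's theorem \cite{Ruzsa}, $A$ lies in a coset of a subspace of size at most $K^2p^{K^4}|A|$. So $A$ lies in a subspace $V$ with $|V|\ll_K|A|$. Let $b=\dim V$. As in the previous proof, we are done unless Theorem~\ref{thm:inverse} applies with $V_1=V_2=V$ and half of $A$ lies in the subspace $V'$ of Lemma~\ref{lm:junk}. Replace $A$ and $V$ by $A\cap V'$ and $V'$, dilate, and remove common factors. We are in the setting of Section~\ref{sec:codim}, with $\Omega_i=V$ and $\Gamma\le(\log b)^{75}$. Take $y=\lceil(\log b)^{151}\rceil$ and $\cE=\cE(V\times V)$.

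Let $a$ be uniform on $V$. By Lemma~\ref{lm:sieve}(1), $a$ is uniform modulo $PP'$ for all $P,P'\in\bigcup_{j\le J}\cI_j$. So with probability $1-o(1)$, no square of such a prime divides $a$. The number of primes in $\bigcup_{j\le l}\cI_j$ dividing $a$ has mean $l\log2+O(1)$ and variance $O(l)$. Apply Chebyshev's inequality at $l=J$ and at the multiples of $\lceil J^{3/4}\rceil$. We find that all but $o(|V|)$ elements of $V$, and hence almost all elements of $A$, satisfy
\[
\sum_{j\le l}N_j(a)\le l\log2+3J^{3/4}\qquad(l\le J).
\]
The product of two such elements has $N(a_1a_2)$ in the set
\[
\cG=\Bigl\{s:\sum_{j\le l}s_j\le\lambda l+6J^{3/4}\text{ for all }l\le J\Bigr\}.
\]
Under $\PP_l$ the mean of $2^{-s_1-\cdots-s_l}$ is $4^{-l}$, so $2^l\,\PP_l(\cG)\le2^{(\lambda-1)l+6J^{3/4}}$. Proposition~\ref{prop:count} with $A_i=V$ bounds the number of solutions of \eqref{eq:quad} among these elements by $|V|^2b^{\lambda-1+o(1)}$. Cauchy--Schwarz gives the lower bound.

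For optimality we follow the integer example in \cite{XZ}. Let $A$ be the set of nonzero polynomials of degree at most $m$ with at least $\log m-(\log m)^{2/3}$ prime factors, counted with multiplicity. By Chebyshev's inequality $|A|\sim q^{m+1}$, so $|A+A|\le2|A|$ for large $m$. Fix $1<z<2$. The mean of $z^{\nu(u)}$ over the nonzero polynomials of degree at most $2m$ is $O_z(m^{z-1})$. Hence $|A\cdot A|\le|A|^2m^{z-1-2\log z+o(1)}$. Now let $z\to2$.
\end{proof}

\end{document}
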